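\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Cap{\mathrm{Cap}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbf{R}}
\def\one{\mathbf{1}}
\def\En{\mathcal{E}}
\def\Cp{\mathcal{C}}
\def\D{\mathcal{D}}
\def\J{\mathcal{J}}
\def\Ot{\widetilde O}
\def\Cov{\mathrm{Cov}}
\def\diam{\mathrm{diam}\,}
\def\Cox{\hfill$\Box$\medskip}
\newcommand{\pf}[1][]{\noindent{\sc Proof#1:} }

\title{The Capacity of the Spatial Brownian Trace is Asymptotically Deterministic, Uniformly in the Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pemantle, Peres and Shapiro proved that for $d\ge3$ the Brownian trace $B[0,1]$ has the capacity of the unit square in every decreasing kernel $f$, up to random factors independent of $f$. We give an asymptotic formula instead. There is a deterministic functional $\Gamma$ such that almost surely $\Gamma(f)\Cap_f(B[0,1])\to1$ as $f$ concentrates at small distances, uniformly over all kernels and with a power-saving error. We identify the best constants in the comparison of $\Gamma(f)$ with $\int f(r)r\,dr$, and the kernels for which occupation measure is asymptotically optimal.

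An application is a two-term expansion for the critical capacity of the Wiener sausage. We also answer a question of the same authors by showing that all planar projections of the trace are capacity-equivalent.
\end{abstract}

\noindent{\bf Keywords:} Brownian motion, capacity, uniform strong law, occupation measure, Wiener sausage.

\section{Introduction and main results}

Up to constant factors, capacities cannot tell the path of a spatial Brownian motion from a piece of the plane. Here a {\bf kernel} is a weakly decreasing function $f:[0,\infty)\to[0,\infty]$ with $f(0)=f(0+)$, and the associated {\bf energy} and {\bf capacity} are
\[
\En_f(\nu)=\iint f(|x-y|)\,d\nu(x)\,d\nu(y),\qquad
\Cap_f(\Lambda)=\Big[\inf_{\nu(\Lambda)=1}\En_f(\nu)\Big]^{-1}.
\]
Let $B$ be Brownian motion in $\R^d$, $d\ge3$. The main theorem of Pemantle, Peres and Shapiro \cite{PPS} provides random $C_1,C_2>0$ such that almost surely
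\begin{equation}\label{pps}
C_1\Cap_f([0,1]^2)\le\Cap_f(B[0,1])\le C_2\Cap_f([0,1]^2)\quad\mbox{for all }f .
\end{equation}
The capacity of the square is comparable to $1/\int_0^1f(r)r\,dr$. Rosen \cite{Ros} extended (\ref{pps}) to many L\'evy processes and their intersections, again up to unspecified factors.

Exact asymptotics have been studied one kernel at a time. Asselah, Schapira and Sousi \cite{ASS1,ASS2}, building on Lawler \cite{Law}, proved strong laws for the Newtonian capacity of the four-dimensional Wiener sausage and random walk range. For Riesz kernels that decay faster, subadditivity gives a linear growth rate, which is estimated on the lattice in \cite{AOSS,Ish}. An example in \cite[Section 6]{PPS} shows that statements true for each kernel need not hold for all kernels at once. Our aim is a formula that is both exact and uniform.

Call a kernel {\bf admissible} if it is right-continuous, vanishes for large $r$, and
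\[
0<I(f):=\int_0^\infty f(r)\,r\,dr<\infty .
\]
For such $f$ define, by subadditivity,
\[
\frac1{\Gamma(f)}=\lim_{T\to\infty}\frac{\E\,\Cap_f(B[0,T])}T=\inf_{T>0}\frac{\E\,\Cap_f(B[0,T])}T .
\]
Let $\mu$ be the occupation measure of $B$ up to time 1, and put $\kappa=4/(d-2)$.

\begin{thm}\label{main}
For $d\ge3$ there are $\beta=\beta(d)\in(0,1)$ and a finite random variable $K$ such that, almost surely, every admissible $f$ with $f(1)=0$ satisfies
\begin{equation}\label{main1}
e^{-K\eta(f)}\le\Gamma(f)\,\Cap_f(B[0,1])\le e^{K\eta(f)},\qquad
\eta(f):=\frac{\int_0^1f(r)\,r^{1+\beta}\,dr}{\int_0^1f(r)\,r\,dr},
\end{equation}
and also
\begin{equation}\label{main2}
\Big|\frac1{\Cap_f(B[0,1])}-\Gamma(f)-\big(\En_f(\mu)-\kappa I(f)\big)\Big|\le K\,I(f)\,\eta(f)^{3/2}.
\end{equation}
\end{thm}

\noindent{\sc Remark:} The restrictions on $f$ in (\ref{main1}) are harmless. Cutting a kernel off at 1 changes $1/\Cap_f$ by at most $f(1)\le3\int_0^1f(r)r^{1+\beta}dr$. A kernel that is not right-continuous lies between $f(r+)$ and $f(\theta r+)$ for $\theta<1$, and the corresponding values of $\Gamma$ differ by the factor $\theta^{-2}$.

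\medskip
Always $\eta(f)\le1$, and $\Gamma$ is comparable to $I$ by the next theorem, so (\ref{main1}) contains (\ref{pps}). The random factors tend to 1 as soon as the probability measure $f(r)r\,dr/I(f)$ concentrates at the origin, even if $f$ is chosen after inspecting the path.

Let $p_d$ be the limit as $T\to\infty$ of $T^{-1}$ times the expected maximal number of points of $B[0,T]$ at mutual distances at least 1.

\begin{thm}\label{best}
For admissible $f$ we have $(2/p_d)I(f)\le\Gamma(f)\le\kappa I(f)$, with equality on the left when $f=\one_{[0,r)}$. Along a sequence of admissible kernels, $\Gamma(f)/I(f)\to\kappa$ if and only if $\sup_r r^2f(r)/I(f)\to0$. Almost surely, as $f$ ranges over the kernels of Theorem \ref{main},
\[
\liminf_{\eta(f)\to0}I(f)\,\Cap_f(B[0,1])=\frac{d-2}4\;<\;\frac{p_d}2=\limsup_{\eta(f)\to0}I(f)\,\Cap_f(B[0,1]).
\]
\end{thm}

Since $\En_f(\mu)\sim\kappa I(f)$ as $\eta(f)\to0$, occupation measure is asymptotically optimal exactly when no single scale carries a positive share of $I(f)$. For such kernels we can compute the next term of $\Gamma$ (Proposition \ref{second}). The main example is the kernel $r^{-2}$, whose capacity we denote by $\Cap_2$. Let $[B]_\epsilon$ be the closed $\epsilon$-neighborhood of $B[0,1]$.

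\begin{thm}\label{saus}
For $d\ge3$, almost surely as $\epsilon\downarrow0$,
\begin{equation}\label{twoterm}
\frac1{\Cap_2([B]_\epsilon)}=\frac4{d-2}\log\frac1\epsilon-\frac4{(d-2)^2}\log\log\frac1\epsilon+O(1).
\end{equation}
If $d=3$ or $4$ and $X$ is an independent isotropic $(d-2)$-stable process, then almost surely, for all $x\notin B[0,1]$,
\[
\lim_{\epsilon\downarrow0}\ \log\frac1\epsilon\cdot\P_x\big[X\mbox{ hits }[B]_\epsilon\bigm|B\big]=\frac{d-2}4\int_0^1\frac{dt}{|x-B_t|^2}.
\]
\end{thm}

The last limit replaces the two-sided bounds in the critical case of \cite[Theorem 1.3]{PPS}. For $d=4$, the first term of (\ref{twoterm}) is the small-radius form of the law in \cite{ASS1}. (It corresponds to Newtonian capacity $2\pi^2t/\log t$ at time $t$. This matches the lattice constant $\pi^2/8$ of \cite{ASS2}, although an arXiv version of \cite{ASS1} prints $4\pi^2$.) Doubly logarithmic corrections are expected from the renormalization-group approach of Aizenman \cite{Aiz} and Duplantier \cite{Dup}.

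Our last result answers the question in item 3 of \cite[Section 6]{PPS}.

\begin{thm}\label{proj}
Almost surely there are $C_1,C_2>0$ such that, for every orthogonal projection $\Pi$ of $\R^d$ onto a plane and every kernel $f$,
\[
C_1\int_0^1f(r)\,r\log\frac2r\,dr\le\frac1{\Cap_f(\Pi B[0,1])}\le C_2\int_0^1f(r)\,r\log\frac2r\,dr .
\]
\end{thm}

Section 2 proves concentration for a fixed kernel by cutting the path into independent blocks, as in \cite{LG86,ASS2}. The main difficulty is uniformity: a kernel can use infinitely many scales, and its energy need not be convex. In Section 3 we show that the fine scales of a kernel act only through their value of $\Gamma$. This leaves few enough kernels for a union bound. Section 4 treats the coarse scales as a perturbation and proves Theorem \ref{main}. The other theorems are proved in Sections 5--7.

\section{Bounds on capacities for a fixed kernel}

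Constants $c,C$ depend only on $d$. Kernels are admissible or zero unless we say otherwise, and $\Gamma(0)=0$.

We identify a measure on the time axis, or its density, with its image under $B$. Thus Lebesgue measure on $[0,1]$ is $\mu$. For a compact time set $F$, every measure on $B(F)$ is such an image. Put $\Cp_f(F)=\Cap_f(B(F))$ and $W_f(F)=1/\Cp_f(F)$, omitting $F$ when it is $[0,1]$. By lower semicontinuity, $W_f(F)$ is attained by a probability measure, which we call a {\bf minimizer}. We write $\nu_J$ for the restriction of $\nu$ to $J$, and $\En_f(\nu,\nu')$ for mutual energy.

Let $\D_n$ be the partition of $[0,1]$ into intervals of length $4^{-n}$; an interval is replaced by its closure when we take its image. Let $P_r(F)$ be the maximal number of points of $B(F)$ at mutual distances at least $r$.

\subsection{Decomposition into scales}

Put $h_r=2r^{-2}\one_{[0,r)}$ and $e_r=\En_{h_r}$. The {\bf scale measure} $\lambda_f(dr)=-\frac12r^2\,df(r)$ has total mass $I(f)$, and
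\[
\En_f(\nu)=\int e_r(\nu)\,\lambda_f(dr),\qquad
\int r^\beta\lambda_f(dr)=(1+\tfrac\beta2)\int f(r)\,r^{1+\beta}dr .
\]
The kernel $f_u=(f-f(u))_+$ has scale measure $\lambda_f$ restricted to $(0,u]$. The kernel $T_\theta f=\theta^{-2}f(\cdot/\theta)$ has as scale measure the image of $\lambda_f$ under $r\mapsto\theta r$. By Brownian scaling, $T_\theta$ preserves $I$ and $\Gamma$. For an interval $J$ of length $\theta^2$, the family $(|J|\,W_{T_\theta f}(J))_f$ has the law of $(W_f)_f$.

\begin{lem}\label{det}
{\rm(i)} $\Cp_f$ is subadditive. If $f(r)=0$, it is additive on sets whose images are at distance at least $r$.

{\rm(ii)} If $\nu$ is a minimizer on $F$ of finite energy and $J\subset F$, then $\En_f(\nu_J,\nu)=W_f(F)\nu(J)$ and $\nu(J)\le W_f(F)\,\Cp_f(J)$.

{\rm(iii)} $\Cp_{h_r}(F)=r^2P_r(F)/2$, and
\[
\Cp_f(F)\le\Big[\int\frac{2\,\lambda_f(dr)}{r^2P_r(F)}\Big]^{-1}\le\frac1{2I(f)^2}\int r^2P_r(F)\,\lambda_f(dr).
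\]

{\rm(iv)} $e_r(\sum\nu_i)^{1/2}\le C\sum e_r(\nu_i)^{1/2}$.

{\rm(v)} Suppose that $\nu'(J)\le b\,\nu(J)$ for all $J\in\D_n$, and that $\diam B(J)\le h$ whenever $\nu'(J)>0$. Then $r^2e_r(\nu')\le b^2u^2e_u(\nu)$ for $u\ge r+2h$, and $e_r(\nu')\le Cb^2(1+h/r)^de_u(\nu)$ for $r\le u\le2r$.
\end{lem}

\pf Part (i) follows from $\Cp_f(F)=\sup\{2\nu(F)-\En_f(\nu)\}$, the supremum being over finite measures on $F$. For (ii), differentiate along $\nu+t\nu_J$ at $t=0$, and then use $\En_f(\nu_J,\nu)\ge\nu(J)^2W_f(J)$.

The identity in (iii) is the Motzkin--Straus theorem \cite{MS}. The uniform measure on a largest separated set gives one inequality. For the other, sample $k$ points from a probability measure and join those at distance less than $r$. By Tur\'an's theorem there are at least $k(k/P_r-1)/2$ edges; take expectations and let $k\to\infty$. Integration in $r$ and Cauchy--Schwarz give the display.

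Finally, tile $\R^d$ by cubes $Q$ of diameter $r/2$. For $a\ge1$,
\[
\sum\nu(Q)^2\le(\nu\times\nu)\{|x-y|<ar\}\le Ca^d\sum\nu(Q)^2 .
\]
This gives (iv). The first claim of (v) follows by summing over pairs of intervals, and with the last display it implies the second. \Cox

\subsection{Estimates on the path}

The Green function gives $\E\int_0^\infty f(|B_t|)dt=\kappa I(f)/2$. Since $\P(|B_t|<r)\le Cr^3t^{-3/2}$, it follows that
\begin{equation}\label{mean}
0\le\kappa-\E\,e_r(\mu)=2\int_0^\infty\min(t,1)\,\E h_r(|B_t|)\,dt\le Cr .
\end{equation}
We also use Khas'minskii's lemma \cite{Kh}: if $\Phi\ge0$ and $\sup_x\E_x\int_0^\infty\Phi(B_t)dt\le\alpha$, then $\int_0^\infty\Phi(B_t)dt$ exceeds $2\alpha y$ with probability at most $2e^{-y}$.

\begin{lem}\label{pack}
For a suitable $C_0$, let $Y_J$ be the least $y\ge1$ such that $P_r(J)\le1+C_0|J|/r^2+y|J|^{1/2}/r$ for all $r>0$. Then $\P(Y_J>y)\le Ce^{-cy^2}$ for every interval $J$. This also holds for $d=2$.
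\end{lem}

\pf Take $J=[0,1]$. If $P_r\ge m+1$, the path completes $m$ successive exits from balls of radius $r/3$ by time 1. The exit time $\tau$ from a ball of radius $1/3$ satisfies $\E e^{-s\tau}\le Ce^{-c\sqrt s}$. Hence $\P(P_r\ge m+1)\le e^{s/r^2}C^me^{-cm\sqrt s}$. Choosing $\sqrt s=cmr^2/2$ bounds this by $e^{-c'm^2r^2}$ once $mr^2\ge C'$. Thus
\[
\P(P_r\ge1+C'/r^2+y/r)\le e^{-c'(y^2+r^{-2})}.
\]
Sum over the powers of two $r\le4y$. For large $y$, the bound at the largest of these forces $P_r=1$. Monotonicity in $r$ handles all other radii. \Cox

In particular, using Lemma \ref{det}(iii),
\begin{equation}\label{crude}
\diam B(J)\le CY_J|J|^{1/2},\qquad \Cp_f(J)\le CY_J|J|/I(f)\quad\mbox{if }f(|J|^{1/2})=0 .
\end{equation}
Take expectations in Lemma \ref{det}(iii) with $F=[0,T]$ and use dominated convergence. In the other direction, apply Jensen's inequality to the energy of Lebesgue measure on $[0,T]$. The two resulting bounds are
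\begin{equation}\label{gam}
(2/p_d)\,I(f)\le\Gamma(f)\le\kappa I(f),\qquad\mbox{with }\ \Gamma(h_r)=2/p_d>0 .
\end{equation}

\begin{lem}\label{good}
For large integers $N$ there is an event $G_N$ of probability at least $1-e^{-3N}$ on which the following hold for all $m\le n\le N$ and $J\in\D_m$.

{\rm(a)} $Y_J\le C\sqrt N$.

{\rm(b)} $\mu\{y:r-h\le|y-x|\le r\}\le CNrh$ for all $x$ and all $r\ge h\ge2^{-N}$.

{\rm(c)} At most $N^42^{n-m}$ pairs $J',J''\in\D_n$ with $J'\subset J$ and $J''\not\subset J$ have images within distance $2^{-n}$ of each other.
\end{lem}

\pf Part (a) is a union bound. The expected time in the shell of (b) is largest when the path starts at its center, and so is at most $\kappa rh$. Given (a), only $r\le2^N$ and $|x|\le2^{N+1}$ matter. Each such shell lies in one of comparable radius and width whose parameters are multiples of $2^{-N}$. There are at most $e^{CN}$ of these, so Khas'minskii's lemma gives (b).

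For (c), take $R=C\sqrt N2^{-n}$, so that under (a) each counted pair has $|B_s-B_t|\le R$ throughout $J'\times J''$. Let $\Phi(x)=|\{t\in J:|B_t-x|\le R\}|$. Under (b), summing over dyadic annuli gives, for an independent Brownian motion $B'$,
\[
\alpha:=\sup_y\E_y\int_0^\infty\Phi(B'_s)\,ds\le CR^3\sup_y\int_J\frac{dt}{\max(R,|B_t-y|)}\le CNR^32^{-m}.
\]
Given the increments in $J$, the path after $J$ and the reversed path before $J$ are Brownian motions. So $\int_{[0,1]\setminus J}\Phi(B_s)ds\le CN\alpha$, except with probability $e^{-10N}$. Each counted pair contributes $16^{-n}$ to this integral, so there are at most $CN^{7/2}2^{n-m}$ pairs. Now take a union bound over $J$ and $n$. \Cox

Call $J'$ {\bf exposed} in $J$ if it is the first member of a pair counted in (c). Removing the exposed intervals separates the blocks $J\in\D_m$. By Lemma \ref{det}(i) and (\ref{crude}), on $G_N$,
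\begin{equation}\label{cut}
0\le\sum_{J\in\D_m}\Cp_f(J)-\Cp_f\le CN^{9/2}2^{m-n}\qquad\mbox{if }I(f)=1,\ f(2^{-n})=0 .
\end{equation}

\begin{lem}\label{fixed}
Let $N$ be large.

{\rm(i)} If $I(f)=1$ and $f(N^{-20})=0$, then $\P(G_N,\ |W_f-\Gamma(f)|>1/N)\le e^{-N^5}$.

{\rm(ii)} With probability at least $1-e^{-N}$, $|e_r(\mu)-\kappa|\le1/N$ for all $r\le N^{-20}$.
\end{lem}

\pf For $g$ with $I(g)=1$ and $g(1)=0$, let $a_j=4^{-j}\E\,\Cp_g([0,4^j])$. Apply (\ref{cut}) to $T_{2^{-j}}g$ with $m=1$ and $n=N=j$, and use (\ref{crude}) off $G_j$. This gives $0\le a_{j-1}-a_j\le C2^{-j/2}$, and hence $|a_j-1/\Gamma(g)|\le C2^{-j/2}$.

Choose $n$ with $2^{-n-1}<N^{-20}\le2^{-n}$, and let $m=\lfloor n/2\rfloor$. The variables $\Cp_f(J)/|J|$, $J\in\D_m$, are i.i.d.\ with mean $1/\Gamma(f)+O(N^{-5})$. Truncating them at $N$ changes nothing on $G_N$, and changes their mean by $O(e^{-N})$. By Hoeffding's inequality, the truncated average is within $N^{-2}$ of its mean except with probability $2e^{-cN^{14}}$. Now (\ref{cut}) and (\ref{gam}) give (i).

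For (ii), fix $r\in[N^{-20}/2,N^{-20}]$. By (c), pairs of distinct blocks contribute at most $CN^42^{m-n}$ to $e_r(\mu)$. The variables $e_r(\mu_J)/|J|$ are i.i.d., are bounded by $CN^{20}$, and have mean $\kappa+O(N^{-10})$ by (\ref{mean}). By (b), they are at most $CN$ on $G_N$. Truncation and Hoeffding's inequality give $|e_r(\mu)-\kappa|\le CN^{-2}$ on $G_N$, except with probability $e^{-N^5}$. Apply this to $N^2$ equally spaced radii and interpolate, using that $r^2e_r(\mu)$ increases with $r$. Then sum the failure probabilities over all integers $N'\ge N$. \Cox

\section{Uniformity in the kernel}

\begin{prop}\label{unif}
Let $a=1/(d+2)$. For all large $N$ there is an event of probability at least $1-e^{-N}$ on which
\[
|W_f-\Gamma(f)|\le N^{-a}\,\Gamma(f)\qquad\mbox{for all $f$ with }f(N^{-21})=0 .
\]
\end{prop}

\pf It suffices to prove this for kernels whose scale measure is carried by $[r_0,N^{-21}]$, with the threshold for $N$ independent of $r_0>0$. Indeed, any $f$ is the increasing limit of such kernels as $r_0\downarrow0$. The minimal energies converge, by compactness and lower semicontinuity. The values of $\Gamma$ converge because $1/\Gamma$ is an infimum over $T$. We may then take the limit superior of the events.

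Fix $r_0$. The statement is vacuous when $N^{-21}<r_0$. So it is enough to deduce the statement for $N$ from the statement for $N^2$. Put $k=\lceil N^{d/(d+1)}\rceil$.

\medskip\noindent{\bf The event.} With probability at least $1-e^{-2N}$, the event $G_N$ occurs and the following hold for all $i\le N$ and $J\in\D_i$:
\begin{align}
\big|\,|J|\,W_s(J)-\Gamma(s)\big|&\le N^{-2a}\Gamma(s)&&\mbox{if $\lambda_s$ is carried by }[2^{-i}r_0,2^{-i-k}],\label{ind}\\
e_r(\mu_J,\mu)&\le C|J|&&\mbox{if }2^{-N}\le r\le2^{-i}N^{-40},\label{occ}\\
\sum_{J'\in\D_{i+k},\,J'\subset J}|J'|\,Y_{J'}\one_{\{Y_{J'}>\log N\}}&\le|J|/N&&\mbox{if }i+k\le N.\label{wild}
\end{align}
Here (\ref{ind}) is the rescaled statement for $N^2$. The bound (\ref{occ}) follows from Lemma \ref{fixed}(ii) for $N^2$, rescaled, together with (c). The bound (\ref{wild}) follows from Lemma \ref{pack} and Hoeffding's inequality, after truncation at $N$. We work on this event.

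\medskip\noindent{\bf Types.} Let $\mathcal K$ be the set of kernels with $I(f)=1$ and $\lambda_f$ carried by $[r_0/2,N^{-20}]$. Divide $(2^{-N},1]$ into the $N^2$ {\bf cells} $(2^{-(l+1)/N},2^{-l/N}]$. The {\bf type} of $f$ lists the $\lambda_f$-masses of the cells and the numbers $\Gamma(f_{2^{-n}})$ for $0\le n\le N$, all rounded down to multiples of $8^{-N}$. There are at most $e^{N^4}$ types. Put $\theta=2^{-2/N}$. We claim that, for a deterministic $\zeta=o(N^{-a})$ not depending on $r_0$,
\begin{equation}\label{trans}
W_{T_\theta g}\le(1+\zeta)W_f+\zeta\qquad\mbox{whenever $f,g\in\mathcal K$ have the same type.}
\end{equation}

Granting this, fix a representative $g$ of each type and apply Lemma \ref{fixed}(i) to every $g$ and $T_\theta g$. This costs probability at most $2e^{N^4-N^5}$. Let $I(f)=1$, with $\lambda_f$ carried by $[r_0,N^{-21}]$, and let $g,g'$ represent the types of $f$ and $T_{1/\theta}f$. Then
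\[
W_{T_\theta g}\le(1+\zeta)W_f+\zeta,\qquad W_f\le(1+\zeta)W_{g'}+\zeta .
\]
Both $W_{T_\theta g}$ and $W_{g'}$ are within $2/N$ of $\Gamma(f)$, and the proposition follows.

To prove (\ref{trans}), we turn a minimizer $\nu$ for $f$ into a measure suited to $T_\theta g$. By the pigeonhole principle there is $j\ge0$ with $n:=j+3k\le N$ and
\begin{equation}\label{band}
\int_{(2^{-n},2^{-j}]}e_r(\nu)\,\lambda_f(dr)\le C\,\frac kN\,W_f .
\end{equation}
Put $m=j+2k$. We will keep the structure of $\nu$ above this band of scales and rebuild it below.

\medskip\noindent{\bf Smoothing.} Let $\rho_i$ be the density equal to $\nu(J)/|J|$ on each $J\in\D_i$, and let $q_i=\int\rho_i^2$. A single $\rho_i$ may have too much energy in the band, so we average:
\[
\rho=\frac1k\sum_{i=j+k+1}^m\rho_i .
\]
By Jensen's inequality, $\int\rho^2\le q_m$. We show that
\begin{equation}\label{smooth}
e_r(\rho)\le C(\log N)^2e_r(\nu)\qquad\mbox{for }r\ge2^{-N}.
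\end{equation}
Fix $r$ and $i$, and let $x=2^{-i}\sqrt N/r$. By (a) and Lemma \ref{det}(v), $e_r(\rho_i)\le C(1+x)^de_r(\nu)$. When $x\ge1$ there is a second bound. Lemma \ref{det}(iii) and (a) give
\[
e_r(\nu)\ge\sum_{J\in\D_i}\frac{2\nu(J)^2}{r^2P_r(J)}\ge\frac{c\,q_i}{1+N/x},
\]
while $2\rho_i(t)\rho_i(t')\le\rho_i(t)^2+\rho_i(t')^2$ gives
\[
e_r(\rho_i)\le q_i\max_{J\in\D_i}e_r(\mu_J,\mu)/|J| .
\]
The maximum is at most $CN$ by (b), and at most $C$ by (\ref{occ}) if $x\ge N^{41}$.

Thus $e_r(\rho_i)/e_r(\nu)\le C$ unless $1<x<N^{41}$, which happens for $O(\log N)$ values of $i$. For those values the ratio is at most
\[
C\min(x^d,\,N+N^2/x)\le CN^{2d/(d+1)}\le Ck^2 .
\]
Now (\ref{smooth}) follows from Lemma \ref{det}(iv).

\medskip\noindent{\bf Rebuilding.} Let $s=f_{2^{-n}}$ and $s'=T_\theta(g_{2^{-n}})$. On each $J\in\D_m$ take a minimizer for $s'$, choosing normalized Lebesgue measure if $s'=0$. By Lemma \ref{det}(ii), (\ref{crude}) and (\ref{ind}), it gives each $J'\in\D_n$ mass at most $CY_{J'}|J'|/|J|$. Remove its mass on the exposed intervals and on those with $Y_{J'}>\log N$, and call the remainder $\sigma_J$. By (a), (c) and (\ref{wild}), the mass removed is at most $CN^{9/2}2^{-k}+C/N$. Hence
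\[
\nu'=\sum_{J\in\D_m}\rho(J)\,\sigma_J
\]
has mass between $1-C/N$ and 1. We estimate its energy in three ranges of scales.

Below the band, distinct $\sigma_J$ do not interact. By (\ref{ind}),
\[
\En_{s'}(\nu')\le(1+N^{-2a})\Gamma(s')\,q_m,\qquad
\En_s(\nu)\ge\sum_{J\in\D_m}\nu(J)^2W_s(J)\ge(1-N^{-2a})\Gamma(s)\,q_m .
\]
Since $|\Gamma(s')-\Gamma(s)|\le8^{-N}$ and $q_m\le4^N$, we get $\En_{s'}(\nu')\le(1+CN^{-2a})\En_s(\nu)+C2^{-N}$.

Next let $r,u$ lie in one cell inside the band. Apply Lemma \ref{det}(v) to $\nu'$ and $\rho$ on $\D_n$, with $b=C\log N$ and $h=C2^{-n}\log N$. Together with (\ref{smooth}) this gives $e_{\theta r}(\nu')\le C(\log N)^{d+4}e_u(\nu)$.

Finally let $r,u$ lie in one cell above the band. We have $\nu'(J)\le\nu(J)$ for $J\in\D_{j+k}$, and the images of these intervals have diameter at most $h=C\sqrt N2^{-j-k}$. Since $\theta r+2h\le2^{-1/N}r\le u$, Lemma \ref{det}(v) gives $e_{\theta r}(\nu')\le(1+C/N)e_u(\nu)$.

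On each cell the masses of $\lambda_f$ and $\lambda_g$ differ by at most $8^{-N}$, and $e_{\theta r}(\nu')\le C4^N$. Adding the three ranges and using (\ref{band}),
\[
\En_{T_\theta g}(\nu')\le\Big(1+CN^{-2a}+C(\log N)^{d+4}\frac kN\Big)W_f+CN^22^{-N}.
\]
Since $a<1/(d+1)$, normalizing $\nu'$ proves (\ref{trans}). \Cox

\section{Proof of the uniform strong law (Theorem \ref{main})}

Put $\Delta(f)=\kappa I(f)-\Gamma(f)$, $M=105(d+2)$ and $\beta=1/(50M)$. Let $\epsilon=2^{-j}$ with $j$ large, let $\delta=\epsilon^M$, and let $\J_i$ be the partition of $[0,1]$ into intervals of length $\delta^{2i}$. The symbol $\Ot$ denotes a bound up to a factor $Cj^C$.

Apply Proposition \ref{unif} and Lemma \ref{fixed}(ii) with $N=\epsilon^{-5(d+2)}$. By scaling and a union bound, there is an event $H_\epsilon\subset G_{j^2}$ of probability at least $1-e^{-j^2}$ on which
\begin{align}
\big|\,|J|\,W_s(J)-\Gamma(s)\big|&\le\epsilon^4I(s)&&\mbox{if }0\le i\le4,\ J\in\J_i,\ s(\delta^{i+1})=0,\label{H1}\\
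|e_r(\mu)-\kappa|&\le\epsilon^4&&\mbox{if }r\le\delta .\label{H2}
\end{align}
If $h_r(|B_t-B_{t'}|)$ is not constant on $J\times J'$, then $B(J')$ lies in a thin shell around a point of $B(J)$. So by (a) and (b), on $H_\epsilon$,
\begin{equation}\label{osc}
\sum_{J'\in\J_i}|J'|\mathop{\rm osc}_{J\times J'}h_r(|B_t-B_{t'}|)=\Ot(\delta)\qquad\mbox{if }1\le i\le4,\ J\in\J_i,\ r\ge\delta^{i-1}/2 .
\end{equation}

Call $f$ {\bf fine} if $f(1)=0$, $I(f)\le1$, $\lambda_f(0,\delta^5]\ge1/2$ and $\lambda_f(\delta^5,1]\le\epsilon$. At coarse scales, a minimizer for a fine kernel is close to $\mu$.

\begin{lem}\label{flat}
On $H_\epsilon$, every fine $f$ and every minimizer $\nu$ for $f$ satisfy
\begin{align}
\nu(J)&\le(1+\Ot(\epsilon))|J|&&(J\in\J_4),\label{fl1}\\
\sum_{J\in\J_4}|e_r(\nu_J,\nu)-e_r(\mu_J,\mu)|&=\Ot(\epsilon)&&(\delta^3\le r\le1),\label{fl2}\\
\En_f(\mu)-W_f&=\En_{f_u}(\mu)-W_{f_u}+\Ot(\epsilon^2)&&(\delta^3\le u\le1).\label{fl3}
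\end{align}
\end{lem}

\pf Let $s=f_{\delta^5}$, with minimizer $\sigma$. By Lemma \ref{det}(ii), (\ref{crude}) and (\ref{H1}), $\sigma(J)=\Ot(|J|)$ for $J\in\J_5$. Lemma \ref{det}(v) and (b) then give $e_r(\sigma)=\Ot(1)$ for $r\ge\delta^5$. Hence $W_f\le\En_f(\sigma)\le\Gamma(s)+\Ot(\epsilon)$. Now $\nu(J)\le W_f\,\Cp_f(J)\le W_f\,\Cp_s(J)$, and (\ref{H1}) gives (\ref{fl1}).

Let $\rho$ be the density equal to $\nu(J)/|J|$ on each $J\in\J_4$. Since $\int\rho=1$, the bound (\ref{fl1}) implies $\|\rho-1\|_1=\Ot(\epsilon)$. Replacing $\nu$ by $\rho$ changes the sum in (\ref{fl2}) by $\Ot(\delta)$, in view of (\ref{osc}). Replacing $\rho$ by 1 changes it by $\Ot(\epsilon)$, in view of (b). This proves (\ref{fl2}).

The kernel $f_u$ is also fine. If $\nu'$ is a minimizer for it, then
\[
\En_{f-f_u}(\nu)\le W_f-W_{f_u}\le\En_{f-f_u}(\nu').
\]
By (\ref{fl2}), both ends equal $\En_{f-f_u}(\mu)+\Ot(\epsilon^2)$. \Cox

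\pf[ of Theorem \ref{main}] Work on $H_\epsilon$, and let $f$ be fine. By (\ref{H1}) and (\ref{H2}), $\En_s(\mu)-W_s=\Delta(s)+O(\epsilon^4)$ whenever $s(\delta)=0$ and $I(s)\le1$. Applying (\ref{fl3}) to the fine kernel $T_\delta f$ with $u=\delta^2$ therefore gives $\Delta(f)=\Delta(f_\delta)+\Ot(\epsilon^2)$. Applying it to $f$ with $u=\delta$ then gives
\begin{equation}\label{P1}
\En_f(\mu)-W_f=\Delta(f)+\Ot(\epsilon^2).
\end{equation}

Almost surely $H_\epsilon$ holds for all dyadic $\epsilon\le\epsilon_0(\omega)$. By (\ref{H2}), $|e_r(\mu)-\kappa|\le Kr^\beta$ for all $r\le1$. Normalize $I(f)=1$. Enlarging $K$ and using (\ref{crude}), we have
\begin{equation}\label{triv}
|\En_f(\mu)-\kappa|\le K\eta(f),\qquad 1/K\le W_f\le\En_f(\mu)\le K .
\end{equation}
Choose the least power of two $\epsilon$ with
\begin{equation}\label{choice}
\epsilon^{11/10}\ge2\eta(f).
\end{equation}
Suppose $\epsilon\le\epsilon_0$. Markov's inequality gives $\lambda_f(\delta^5,1]\le2\eta(f)\epsilon^{-1/10}\le\epsilon$, so $f$ is fine and (\ref{P1}) implies (\ref{main2}). If $\epsilon>\epsilon_0$, then $\eta(f)$ is bounded below by a random constant, and (\ref{main2}) follows from (\ref{triv}). Together, (\ref{main2}) and (\ref{triv}) give
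\begin{equation}\label{add}
|W_f-\Gamma(f)|\le K\,I(f)\,\eta(f).
\end{equation}
Since $W_f$ and $\Gamma(f)$ are bounded below, (\ref{main1}) follows. \Cox

\section{The functional $\Gamma$}

\subsection{The second term}

Extend $B$ to a two-sided Brownian motion. Put $U_f(t)=\int_{\R}f(|B_{t'}-B_t|)\,dt'$ and $U_f=U_f(0)$, and let $V(f)$ be the variance of $U_f$. The law of $U_{h_r}$ does not depend on $r$ and has an exponential tail. So $\E U_f=\kappa I(f)$ and $\|U_f\|_4\le CI(f)$.

The mean of $|x-y|^{2-d}$ over a sphere $|y|=u$ is $\max(|x|,u)^{2-d}$. Computing second moments by the Markov property therefore gives
\begin{equation}\label{cov}
\Cov(U_f,U_g)=\frac{\kappa^2}2\int_0^\infty\!\!\int_0^\infty f(r)g(u)\Big(\frac{\min(r,u)}{\max(r,u)}\Big)^{d-2}ru\,dr\,du .
\end{equation}
In particular $0\le\Cov(U_{h_r},U_{h_u})\le Cu/r$.

\begin{prop}\label{second}
If $I(f)=1$ and $f(1)=0$, then $0\le V(f)-V(f_{1/2})\le C\eta(f)^2$, and
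\[
\Delta(f)-\Delta(f_{1/2})=\frac{V(f)-V(f_{1/2})}{\Gamma(f)}+O\big(\eta(f)^{5/2}\big).
\]
\end{prop}

\pf By (\ref{cov}), the difference of variances lies between 0 and $C\lambda_f(\frac12,1]\int u\,\lambda_f(du)\le C\eta(f)^2$.

For the expansion we may assume that $\eta(f)$ is small. Choose $\epsilon$ by (\ref{choice}), and then replace $f$ by $T_\delta f$. Thus $f$ is fine and $f(\delta)=0$. Put
\[
g=f-f_{\delta/2},\qquad s=f_{\delta^3},\qquad\gamma=\Gamma(s).
\]
We must show that $\Delta(f)-\Delta(f-g)=(V(f)-V(f-g))/\Gamma(f)+\Ot(\epsilon^3)$.

Work on $H_\epsilon$. For $\theta\in[0,1]$ write $f-g+\theta g=s+w$. Let $\nu$ be a minimizer for this fine kernel, and let $W$ be its energy. Let $\rho$ be the density equal to $\nu(J)/|J|$ on each $J\in\J_2$. By (\ref{fl1}), $\rho\le2$ and $\|\rho-1\|_1=\Ot(\epsilon)$. Put $L_w(t)=\int_0^1w(|B_{t'}-B_t|)dt'$, and let a bar denote averaging over the intervals of $\J_2$. By (b), $L_w$ and $L_g$ are uniformly $\Ot(\epsilon)$.

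We first find $\rho$ to first order. By Lemma \ref{det}(ii),
\[
W\nu(J)\ge\nu(J)^2W_s(J)+\En_w(\nu_J,\nu),\qquad J\in\J_2 .
\]
Divide by $|J|$, and use (\ref{H1}) and (\ref{fl2}) on the right. On the left, $W=\gamma+\En_w(\mu)+\Ot(\epsilon^2)$ by (\ref{fl3}). Rearranging, we obtain
\[
\gamma(\rho-1)^2+\psi\le R,\qquad\mbox{where }\ \psi=\gamma(\rho-1)+\overline{L_w}-\En_w(\mu)\ \mbox{ and }\ \|R\|_1=\Ot(\epsilon^2).
\]
Since $\int\psi=0$, both $\|\rho-1\|_2^2$ and $\|\psi\|_1$ are $\Ot(\epsilon^2)$.

By (\ref{osc}), $\En_g(\nu)=\En_g(\rho)+\Ot(\delta)$ and $\overline{L_g}=L_g+\Ot(\delta)$. Also $|\En_g(\rho-1)|\le\|L_g\|_\infty\|\rho-1\|_2^2$. Therefore, using (\ref{H2}),
\begin{align*}
\En_g(\nu)&=\En_g(\mu)+2\int_0^1L_g(\rho-1)+\Ot(\epsilon^3)\\
&=\kappa I(g)-\frac2\gamma\Big(\int_0^1L_gL_w-\kappa^2I(g)I(w)\Big)+\Ot(\epsilon^3).
\end{align*}
As a function of $\theta$, $W$ is concave and Lipschitz, with derivative $\En_g(\nu)$ almost everywhere. The last expression is affine in $\theta$, apart from the error. Integrating over $\theta$ and using (\ref{H1}) gives, with $w=f-s-g/2$ from now on,
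\[
\Delta(f)-\Delta(f-g)=\frac2\gamma\Big(\int_0^1L_gL_w-\kappa^2I(g)I(w)\Big)+\Ot(\epsilon^3)\qquad\mbox{on }H_\epsilon .
\]

By (\ref{mean}), the nonnegative functions $U_g(t)-L_g(t)$ and $U_w(t)-L_w(t)$ are $O(\delta)$ in $L^1(dt\times\P)$. They are bounded in $L^4$, and hence are $O(\delta^{1/3})$ in $L^2$. Taking expectations over $H_\epsilon$ thus turns the last bracket into $\Cov(U_g,U_w)+O(\epsilon^3)$. Since $\Cov(U_g,U_s)=O(\delta^2)$,
\[
2\,\Cov(U_g,U_w)=V(f)-V(f-g)+O(\delta^2).
\]
This quantity is $O(\epsilon^2)$, and $\gamma=\Gamma(f)+\Ot(\epsilon)$ by (\ref{fl3}) and (\ref{H1}). The expansion follows. \Cox

For any admissible $f$ and integer $n$, let $I_n,\Gamma_n,\Delta_n,V_n$ be the values of $I,\Gamma,\Delta,V$ at $f_{2^n}$. Let $\eta_n=\eta(T_{2^{-n}}f_{2^n})$, with $\eta_n=0$ if $I_n=0$. By scaling, $V_n-V_{n-1}=O(I_n^2\eta_n^2)$, and when $I_n>0$,
\begin{equation}\label{rec}
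\Delta_n-\Delta_{n-1}=\frac{V_n-V_{n-1}}{\Gamma_n}+O(I_n\eta_n^{5/2})=O(I_n\eta_n^2).
\end{equation}

\subsection{The best constants}

\pf[ of Theorem \ref{best}] The first assertion is (\ref{gam}). Normalize $I(f)=1$, and put $S=\sup_r r^2f(r)$. The second assertion follows once we show that
\begin{equation}\label{two}
cS^4\le\Delta(f)\le C\sqrt S .
\end{equation}

The product $I_n\eta_n$ is a constant multiple of $\int_{(0,2^n]}(r/2^n)^\beta\lambda_f(dr)$, so $\sum_{n\le m}I_n\eta_n\le CI_m$. Also $I_n\eta_n\le2^{-n\beta}\int_0^{2^n}f(r)r^{1+\beta}dr\le CS$. Sum (\ref{rec}) over all integers $n$. The indices with $I_n\le\sqrt S$ contribute at most $C\sqrt S$. The others have $\eta_n\le C\sqrt S$, so they also contribute at most $C\sqrt S$.

For the lower bound, take the density $\rho(t)=\min(b,1/U_f(t))$ on $[0,T]$. Then $\En_f(\rho)\le\int\rho^2U_f\le\int\rho$, so $\Cp_f([0,T])\ge\int\rho$. Letting $b\to\infty$ gives $1/\Gamma(f)\ge\E[1/U_f]$. With $Z=U_f/\kappa$, Cauchy--Schwarz yields
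\[
\frac\kappa{\Gamma(f)}-1\ge\E\frac{(Z-1)^2}Z\ge\frac{(\E(Z-1)^2)^2}{\E[(Z-1)^2Z]}\ge c\,V(f)^2 .
\]
Restricting (\ref{cov}) to a square $[r/2,r]^2$ shows that $V(f)\ge cS^2$. This proves (\ref{two}).

In particular $\Delta(h_1)>0$, that is, $2/p_d<\kappa$. By Theorem \ref{main}, the two limits in the statement are attained along $\max(r,\epsilon)^{-2}\one_{\{r<1\}}$ and along $h_\epsilon$, respectively, as $\epsilon\downarrow0$. \Cox

\section{Sausages and probabilities of approach}

\pf[ of Theorem \ref{saus}] A measure on $[B]_\epsilon$ can be moved onto the trace by a Borel map that displaces points by at most $\epsilon$. A measure on the trace can be convolved with the uniform distribution on the $\epsilon$-ball. Hence $1/\Cap_2([B]_\epsilon)$ lies between the values of $W_{T_\epsilon\phi}$ for the two kernels
\[
\phi(r)=(r+2)^{-2}\qquad\mbox{and}\qquad\phi(r)=\min\big(C,(r-2)_+^{-2}\big).
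\]
Each is bounded and equals $r^{-2}+O(r^{-3})$ at infinity.

Let $2^n\le1/\epsilon<2^{n+1}$. Replacing $\phi$ by the admissible kernel $\phi_{2^n}$ changes $W_{T_\epsilon\phi}$ by $O(1)$. Since $T_\epsilon\phi(r)\le Cr^{-2}$, the bound (\ref{add}) gives $W_{T_\epsilon\phi}=\Gamma(\phi_{2^n})+O(1)$ almost surely.

Use the notation of (\ref{rec}) for the truncations of $\phi$. Then $I_n=n\log2+O(1)$ and $\eta_n=O(1/n)$. The functions $x\mapsto e^{2x}\phi_{2^n}(e^x)$ are uniformly bounded, and lie at bounded $L^1$ distance from $\one_{[0,n\log2]}$. So (\ref{cov}), in logarithmic variables, gives
\[
V_n=\frac{\kappa^2}2\cdot\frac2{d-2}\,n\log2+O(1)=\frac{\kappa^3}4\,n\log2+O(1).
\]
By (\ref{rec}), $\Delta_n=O(\log n)$. Hence $1/\Gamma_n=1/(\kappa n\log2)+O(n^{-2}\log n)$. Substituting this in (\ref{rec}) and summing by parts, we get $\Delta_n=\frac14\kappa^2\log n+O(1)$. This proves (\ref{twoterm}).

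Let $\nu_\epsilon$ be the minimizer on $[B]_\epsilon$ for the kernel $r^{-2}$, and let $\Lambda\subset\R^d$ be closed. Fix $m$. For small $\epsilon$, the set $\Lambda\cap[B]_\epsilon$ is covered by the sausages of those $J\in\D_m$ whose images meet $\Lambda$. Lemma \ref{det}(i) and (ii) hold for spatial sets, with the same proofs. Together with (\ref{twoterm}), rescaled to each $J$, they bound $\limsup_{\epsilon\downarrow0}\nu_\epsilon(\Lambda)$ by the total length of these intervals. That length decreases to $\mu(\Lambda)$ as $m\to\infty$. So $\nu_\epsilon\to\mu$ weakly.

The potential density of $X$ is a multiple of $|x-y|^{-2}$. By the classical formula for the equilibrium potential \cite[Chapter VI]{BG}, the hitting probability equals $\Cap_2([B]_\epsilon)\int|x-y|^{-2}d\nu_\epsilon(y)$. The limit follows. \Cox

\section{Planar projections}

We use two facts about planar Brownian motion. The expected area of the $r$-sausage up to time 1 is $O(1/\log(1/r))$, by Spitzer \cite{Sp}. The intersection local time $\alpha$ of two independent paths from the origin, run up to time 1, satisfies $\E\alpha^k\le C^kk!$, by Le Gall \cite{LG94}.

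\medskip
\pf[ of Theorem \ref{proj}] By monotonicity and the remark after Theorem \ref{main}, we may take $f$ admissible with $f(1)=0$. The integral in the theorem is then comparable to $\int\log(2/r)\,\lambda_f(dr)$. In view of Lemma \ref{det}(iii) and $W_f\le\En_f(\mu)$, it suffices to show that almost surely, for all large $n$, every projected path satisfies
\begin{equation}\label{pl}
r^2P_r\le C/n,\qquad e_r(\mu)\le Cn\qquad(r=2^{-n}).
\end{equation}
The projections have a $4^{-n}$-net of size at most $e^{Cn}$, and for large $n$ passing to the net moves points by less than $r/4$. So it is enough to prove, for each $A$, that a single planar Brownian motion satisfies (\ref{pl}) with $C=C(A)$ and with probability $1-O(ne^{-An})$.

Let $m=\lfloor n/2\rfloor$. Then $r^2P_r$ is at most the average of the i.i.d.\ variables $r^2P_r(J)/|J|$, $J\in\D_m$. Their mean is $O(1/n)$ by Spitzer's estimate. By Lemma \ref{pack} they are all at most $n$, except with probability $Ce^{-cn^2}$. Hoeffding's inequality gives the first bound.

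For the second, write
\[
e_r(\mu)\le2+\sum_{m<n}4^{-m}\sum_{J\in\D_m}\xi_J,
\]
where $|J|\xi_J$ is the sum of the mutual energies of distinct quarters of $J$. By scaling, $\xi_J$ is a sum of twelve terms, each stochastically dominated by $\int_0^1\!\int_0^1h_u(|B_t-B'_{t'}|)\,dt\,dt'$. Here $u=2^mr$, and $B,B'$ are independent planar paths from the origin.

As a function on $\R^2$, $h_u$ has $|\widehat h_u|\le2\pi$. So the $k$th moment of this double integral is
\[
(2\pi)^{-2k}\int\prod_{l=1}^k\widehat h_u(z_l)\,\Big|\E\prod_{l=1}^k\widehat\mu(z_l)\Big|^2dz\le(2\pi)^k\,\E\alpha^k .
\]
Hence $\E e^{c\xi_J}\le2$. The $\xi_J$ of one level are independent, so $\sum_{J\in\D_m}\xi_J\le C(4^m+An)$ except with probability $e^{-An}$. Summing over $m$ completes the proof. \Cox

\section{Concluding remarks}

\begin{enumerate}
\item Our exponent $\beta$ is very small, and we have not determined the best one. There are about $r^{-2}$ independent pieces of path at scale $r$, which suggests a relative error of order $r$. {\it Does (\ref{main1}) hold for every $\beta<1$?}

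\item By (\ref{two}), $\Gamma$ is not a multiple of $I$, so it cannot be replaced by one in Theorem \ref{main}. We know no closed form for $\Gamma(f)$ for any single $f$, and in particular none for $p_d$.

\item Theorem \ref{proj} is only an equivalence up to constants. In the plane, the interaction between blocks decays logarithmically, which is too slow for the argument of Section 3. {\it Is the capacity of the planar trace asymptotically deterministic, uniformly in the kernel?}
\end{enumerate}

\end{document}
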